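\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\F}{{\bf F}}

\begin{document}
\begin{center}
{\LARGE\bf Fox twists and the girth of knots}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
{\bf Abstract:} Giving $4r$ full twists to some strands of a link changes its Jones polynomial at $e^{2\pi i/r}$ only by a root of unity. Can such twists make every link thin? Assuming ${\rm P}^{\#{\rm P}}\neq{\rm NP}$, Freedman showed that polynomially many moves cannot always make the girth logarithmic in the size of the original diagram. He conjectured that no number of moves can. We prove this with no complexity hypothesis, and with a square root in place of the logarithm. For links of many components the proof is elementary. Our main result is that the same bound holds for knots if $r$ is not a power of two. It holds even for tree-width, where the square root is optimal.
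\end{quotation}

\vspace{20pt}

{\bf Introduction.} Przytycki \cite{P} studied twist moves by evaluating invariants at places where a twist has finite order, so that the move becomes invisible. We use this idea to bound from below the width of all the diagrams which can be reached by twisting.

Part 1 contains the proof for knots. A twist is invisible there to a finite group of triangular $3\times 3$ matrices. A thin diagram has many representations in this group, and we construct knots which lack them. Part 2 describes the earlier work and treats links. Part 3 collects the consequences and states the case which we leave open.

We begin with the definitions and the results.

\begin{definition}
Let $U$ be an unknotted circle disjoint from an oriented link $L$, and let $q=|lk(U,L)|$. The {\em $t_{2a,q}$ move} (Fox twist) gives $a$ full twists to the strands of $L$ passing through a disk bounded by $U$. Here $a$ is any integer. Two links are {\em congruent modulo $n$} if they are related by isotopy and $t_{2n,q}^{\pm1}$ moves, with no restriction on $q$ or on the number of strands.
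\end{definition}

The moves $t_{2n}$ and $\bar t_{2n}$ of \cite{P} are the two-strand cases. A crossing change is a $t_{2,0}^{\pm1}$ move.

\begin{definition}
Let $D$ be a diagram in general position with respect to the height function on the plane. Its {\em girth} $g(D)$ is the largest number of points in which a horizontal line meets it. Its {\em complexity} $c(D)$ is the number of crossings plus the number of local extrema.

Regard $D$ as a $4$-valent graph. For a set $W$ of crossings, let $\partial W$ be the set of edges with exactly one end in $W$. Split the set of all crossings into two nonempty parts, split each part again, and continue down to single crossings. The family of sets obtained is a {\em carving}, and its width is the largest $|\partial W|$ in the family. The {\em carving width} $w(D)$ is the least width of a carving \cite{S-T}.
\end{definition}

Splitting off the crossings one at a time, in order of height, shows that
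$$w(D)\leq\max(g(D),4).$$

\begin{conjecture}[Freedman \cite{Fr}]\label{conj}
Let $r\geq5$, $r\neq6$, and let $b,b'>0$. There is a link diagram $D$ such that every diagram $D'$ of every link congruent to it modulo $4r$ satisfies
$$g(D')>b\log c(D)+b'.$$
\end{conjecture}

\begin{theorem}[see \ref{links}]
Conjecture \ref{conj} is true. In fact, for every $n\geq2$ there are link diagrams $D$ of arbitrarily large complexity such that $g(D')\geq\sqrt{c(D)}$ throughout the congruence class of $D$ modulo $n$.
\end{theorem}

\begin{theorem}[see \ref{main}]
Let $p$ be an odd prime and let $n$ be a multiple of $4p$. For each $m\geq4$ there is a knot $K_m$ with the following properties.
\begin{enumerate}
\item[(a)] It has a diagram of complexity at most $C(m^2+pm)$, where $C$ is an absolute constant.
\item[(b)] Every diagram of every knot congruent to $K_m$ modulo $n$ has girth and carving width greater than $m$.
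\item[(c)] If $j$ crossing changes are allowed in addition, the carving width remains greater than $m-3j$.
\end{enumerate}
\end{theorem}

\section{Fox twists and triangular representations of knot groups.}

Fix an odd prime $p$ and a multiple $n$ of $4p$. Let $\F=\F_p(\omega)$, where $\omega^2=-1$. Consider the matrices over $\F$
$$h(x,y,z)=\begin{pmatrix}1&x&z\\0&1&y\\0&0&1\end{pmatrix},\qquad
\tau=\begin{pmatrix}-1&0&0\\0&\omega&0\\0&0&1\end{pmatrix}.$$
The matrices $h(x,y,z)$ form a group $H$ with centre $\{h(0,0,z)\}$, and
\begin{align}
\tau\, h(x,y,z)\,\tau^{-1}&=h(\omega x,\omega y,-z),\label{act}\\
[h(x,y,z),h(x',y',z')]&=h(0,0,xy'-x'y).\label{comm}
\end{align}
Put $\Gamma=H\rtimes\langle\tau\rangle$. As $p$ is odd, $H$ has exponent $p$. Also $\tau^4=1$, so
\begin{equation}\label{exp}
\gamma^n=1\quad\hbox{for every }\gamma\in\Gamma.
\end{equation}

Let $\pi(K)$ be the group of an oriented knot $K$, and let $\varepsilon:\pi(K)\to{\bf Z}_4$ be the linking number with $K$ modulo $4$. A {\em colouring} of $K$ is a function $u:\pi(K)\to\F$ such that
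$$u(\gamma\gamma')=u(\gamma)+\omega^{\varepsilon(\gamma)}u(\gamma').$$
Equivalently, $\gamma\mapsto h(u(\gamma),0,0)\tau^{\varepsilon(\gamma)}$ is a homomorphism. The same is true with $h(0,u(\gamma),0)$ in place of $h(u(\gamma),0,0)$. The colourings form a vector space $Z(K)$ over $\F$.

Evaluation on the Wirtinger generators identifies a colouring with a labelling of the edges of a diagram by elements of $\F$. At each crossing the two upper edges have the same label $y$, and the labels of the lower edges satisfy $x'=\omega^{\pm1}x+(1-\omega^{\pm1})y$. The {\em constant} labellings are the colourings which depend only on $\varepsilon$.

A pair of colourings $(u,v)$ {\em lifts} if there is a homomorphism $\rho:\pi(K)\to\Gamma$ of the form
$$\rho(\gamma)=h(u(\gamma),v(\gamma),z(\gamma))\,\tau^{\varepsilon(\gamma)}.$$

\begin{theorem}\label{inv}
Suppose that $K'$ is obtained from $K$ by any number of $t_{2n,q}^{\pm1}$ moves and by $j$ further moves $t_{2a,q}$ with $4\mid q$, in any order. Then there are elements $\gamma_1,\ldots,\gamma_j\in\pi(K)$ and $\gamma'_1,\ldots,\gamma'_j\in\pi(K')$, all in the kernel of $\varepsilon$, with the following properties. Let $Z_0(K)$ and $Z_0(K')$ be the spaces of colourings which vanish on these elements.
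\begin{enumerate}
\item[(a)] There is a linear isomorphism $Z_0(K')\to Z_0(K)$ which takes the constant colourings onto the constant colourings.
\item[(b)] If a pair in $Z_0(K')$ has a lift which kills all the $\gamma'_l$, then the corresponding pair in $Z_0(K)$ lifts.
\end{enumerate}
\end{theorem}

\begin{proof}
A twist is a Dehn surgery on its circle, and each circle can be moved off the solid tori used before it. So all the circles may be regarded as a link disjoint from $K$. Let $E$ be the exterior of the union of $K$ with this link. The $i$th new boundary torus has a basis $\mu_i,\lambda_i$ such that the $i$th move replaces the filling along $\mu_i$ by the filling along $\mu_i\lambda_i^{a_i}$. We have $a_i=\pm n$ except for $j$ indices, which we call exceptional.

Pull $\varepsilon$ back from $\pi(K)$ to $\pi_1(E)$. We show by induction that it kills every $\mu_i\lambda_i^{a_i}$. If it kills the earlier ones, then it descends to the group of the knot present before the $i$th move, and it is the linking number modulo $4$ there. Hence $\varepsilon(\lambda_i)=\pm q_i$, where $q_i$ is the parameter $q$ of that move. In every case $4$ divides $a_iq_i$, as required. This also shows that $\varepsilon(\lambda_i)=0$ for exceptional $i$.

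Let $\gamma_l$ and $\gamma'_l$ be the images of the exceptional $\lambda_i$. Consider a homomorphism $\pi_1(E)\to\Gamma$ which kills the exceptional $\lambda_i$. By (\ref{exp}) it kills every $\lambda_i^{a_i}$. Therefore it factors through $\pi(K)$ if and only if it factors through $\pi(K')$. In particular $Z_0(K)$ and $Z_0(K')$ are the same space of functions on $\pi_1(E)$, and both statements follow.
\end{proof}

Next we see what a small cut in a diagram does to colourings. Let $D$ be a diagram of $K$, let $W$ be a set of its crossings, and let $W^c$ be the complementary set. Denote by $N(W)$ the space of colourings which vanish on every edge having an end outside $W$. If $W$ contains all the crossings then $N(W)=Z(K)$.

\begin{lemma}\label{cut}
\begin{enumerate}
\item[(a)] If $W$ is the disjoint union of $W_1$ and $W_2$, then
$$\dim N(W)\leq\dim N(W_1)+\dim N(W_2)+|\partial W_1|.$$
\item[(b)] If $u\in N(W)$ and $v\in N(W^c)$, then $(u,v)$ has a lift $\rho_{u,v}$. These lifts can be chosen so that, for fixed $u$ and $\gamma$, the coordinate $z(\gamma)$ of $\rho_{u,v}(\gamma)$ is a linear function of $v$.
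\end{enumerate}
\end{lemma}

\begin{proof}
(a) The colourings in $N(W)$ which vanish on $\partial W_1$ form a subspace of codimension at most $|\partial W_1|$. Take such a colouring, keep its labels on the edges with both ends in $W_1$, and replace all other labels by $0$. The labels at a crossing of $W_1$ are unchanged, and those at any other crossing are now all zero. So the result is a colouring in $N(W_1)$. The remainder lies in $N(W_2)$.

(b) Assign the matrix $h(u_e,v_e,0)\tau$ to the edge $e$. At a crossing of $W$ all four labels $v_e$ vanish, and the Wirtinger relations hold because $u$ is a colouring. At a crossing of $W^c$ all four labels $u_e$ vanish, and the relations hold because $v$ is a colouring. This defines $\rho_{u,v}$. In any product of these matrices and their inverses, the upper right entry is a linear combination of the products $u_ev_{e'}$, with coefficients depending only on the word. So it is linear in $v$.
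\end{proof}

We therefore want a knot with many colourings, few pairs of which lift. We arrange that the obstruction to lifting is a product of polynomials.

\begin{construction}\label{constr}
Let $S(a)$ be a punctured torus obtained by plumbing two unknotted twisted bands, with Seifert matrix
$$V_a=\begin{pmatrix}a&1\\0&1\end{pmatrix}.$$
Choose $a,a'\in\{1,\ldots,p-1\}$ with $2a\equiv4a'\equiv1\pmod p$. Take copies $A_0,\ldots,A_{m-1}$ and $B_0,\ldots,B_{m-1}$ of $S(a)$, and copies $C_0,\ldots,C_{2m-2}$ of $S(a')$. We call them {\em blocks}.

Associate with $A_i$, $B_l$ and $C_k$ the lines $x=i$, $y=l$ and $x+y=k$ in the plane. Take a large round disk whose interior contains all intersection points of these lines. Each line cuts out a chord of the disk. Put each block just outside the disk, at one end of its chord. Join the blocks in a row by short bands outside the disk, to form their boundary connected sum.

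Pull a piece of the first band of each block out into a long thin finger lying over its chord. The fingers of the $A_i$ run at height $1$, those of the $B_l$ at height $2$, and those of the $C_k$ at height $3$. Fingers at the same height are parallel, so this is only an isotopy.

Over the point $(i,l)$ the fingers of $A_i$, $B_l$ and $C_{i+l}$ pass one above another. Take a small ball there which meets only these three fingers. Inside it, reroute the band of $C_{i+l}$ so that its core makes one additional loop
$$\alpha_{il}\,\beta_{il}\,\alpha_{il}^{-1}\beta_{il}^{-1}.$$
Here $\alpha_{il}$ and $\beta_{il}$ are positive meridians of the first bands of $A_i$ and $B_l$. Twist the rerouted piece so that the self-linking number of the band is unchanged. Do this for all $0\leq i,l\leq m-1$. Call the resulting surface $F$, and put $K_m=\partial F$.

The additional loops are commutators and change no linking numbers. So the Seifert matrix of $F$ is the block sum of $2m$ copies of $V_a$ and $2m-1$ copies of $V_{a'}$.

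At most $5m^2$ pairs of chords meet. Each such pair, and each of the $m^2$ reroutings, contributes a bounded number of crossings and extrema. Each block contributes $O(p)$ more. Thus $K_m$ has a diagram of complexity at most $C(m^2+pm)$, with $C$ an absolute constant.
\end{construction}

Let $P\subset\F[X]$ be the space of polynomials of degree less than $m$.

\begin{theorem}\label{poly}
There is a surjective linear map
$$Z(K_m)\to P\oplus P,\qquad u\mapsto(f_u,g_u),$$
whose kernel consists of the constant colourings. If $(u,v)$ lifts, then
$$f_ug_v=f_vg_u.$$
\end{theorem}

\begin{proof}
Let $Y$ be the exterior of $F$ and $V$ its Seifert matrix. The group $H_1(Y)$ is free on the meridians $x_e$ of the bands of the blocks. By van Kampen's theorem, $\pi(K_m)$ is obtained from $\pi_1(Y)$ by adding a meridian $t$ of the knot and the relations
\begin{equation}\label{hnn}
t\,c_e^-\,t^{-1}=c_e^+ .
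\end{equation}
Here $c_e^\pm$ are the two push-offs of the core of the band $e$, and in homology
$$[c_e^+]=\sum_{e'}V_{ee'}x_{e'},\qquad[c_e^-]=\sum_{e'}V_{e'e}x_{e'}.$$

Since $\varepsilon$ vanishes on $\pi_1(Y)$, a colouring $u$ restricts to a homomorphism $H_1(Y)\to\F$. Put $\xi_e=u(x_e)$. By (\ref{hnn}), a colouring is the same thing as an arbitrary value $u(t)$ together with a solution of $(V-\omega V^T)\xi=0$. The constant colourings are those with $\xi=0$. For a single block,
$$V_a-\omega V_a^T=\begin{pmatrix}a(1-\omega)&1\\-\omega&1-\omega\end{pmatrix},$$
and the determinant is $\omega(1-2a)$. For the blocks $A_i$ and $B_l$ it is zero, and the solutions are parametrized by the value on the first band. For the blocks $C_k$ it is $\omega(1-2a')=\omega/2$, so $\xi$ vanishes on both bands. Write $u(A_i)$ and $u(B_l)$ for the values on the first bands, and put
$$f_u=\sum_iu(A_i)X^i,\qquad g_u=\sum_lu(B_l)X^l.$$
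This proves the first assertion.

Now let $\rho$ be a lift of $(u,v)$. It maps $\pi_1(Y)$ into $H$. Let $M\subset\pi_1(Y)$ be the normal closure of the meridians of all bands of the blocks $C_k$. Both colourings vanish on these meridians, so $\rho(M)$ is central in $H$. Consequently the image of an element of $M$ depends only on its class in $H_1(Y)$.

Fix $k$. Let $c_1,c_2$ be the cores of the bands of $C_k$, and let $h(0,0,z_1)$, $h(0,0,z_2)$ be the images of their meridians. The group $\pi_1(Y)/M$ is the fundamental group of the complement of the surface obtained from $F$ by deleting the bands of all the $C$-blocks. In this complement $c_2^\pm$ is null-homotopic. So would be $c_1^\pm$ without its additional loops. Hence $c_2^\pm\in M$, and $c_1^\pm$ is an element of $M$ times a product of conjugates of the commutators $[\alpha_{il},\beta_{il}]$ with $i+l=k$. By (\ref{comm}), this product is mapped to $h(0,0,s)$, where
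$$s=\sum_{i+l=k}\big(u(A_i)v(B_l)-v(A_i)u(B_l)\big).$$

The commutators are trivial in $H_1(Y)$, so the contribution of $M$ can be read from $V_{a'}$. The four push-offs therefore have central images, with the following $z$-coordinates:
$$\begin{array}{ll}
c_1^+:\ a'z_1+z_2+s,\qquad&c_1^-:\ a'z_1+s,\\
c_2^+:\ z_2,&c_2^-:\ z_1+z_2.
\end{array}$$
By (\ref{act}), conjugation by $\rho(t)$ acts on the centre of $H$ as $z\mapsto-z$. So (\ref{hnn}) gives
$$2a'z_1+z_2+2s=0,\qquad z_1+2z_2=0.$$
Twice the first equation minus the second is $(4a'-1)z_1+4s=0$. Thus $s=0$. But $s$ is the coefficient of $X^k$ in $f_ug_v-f_vg_u$, and $k$ was arbitrary.
\end{proof}

\begin{theorem}\label{main}
Let $m\geq4$. Suppose that $K$ is obtained from $K_m$ by any number of $t_{2n,q}^{\pm1}$ moves and by $j$ further moves $t_{2a,q}$ with $4\mid q$. Then every diagram $D$ of $K$ satisfies
$$w(D)+3j>m.$$
In particular, if $j=0$ then $g(D)>m$.
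\end{theorem}

\begin{proof}
Put $w=w(D)$ and suppose that $w+3j\leq m$. Write $Z=Z(K)$. Theorems \ref{inv} and \ref{poly} provide elements $\gamma_1,\ldots,\gamma_j$ of the kernel of $\varepsilon$ in $\pi(K)$, and the subspace $Z_0\subset Z$ of colourings vanishing on them, such that:
\begin{enumerate}
\item[(i)] the codimension $\kappa$ of $Z_0$ is at most $j$, and $\dim Z_0\geq2m+1-j$;
\item[(ii)] there is a linear map $u\mapsto(f_u,g_u)$ from $Z_0$ to $P\oplus P$ whose kernel consists of the constant colourings;
\item[(iii)] $f_ug_v=f_vg_u$ whenever $u,v\in Z_0$ and $(u,v)$ has a lift killing all the $\gamma_l$.
\end{enumerate}
As $\dim Z>1$, the knot is nontrivial and $D$ has at least three crossings. Fix a carving of width $w$.

{\em Step 1. If $W$ is a proper set of the carving, then $N(W)$ or $N(W^c)$ has dimension at most $j$.}

Put $Q=N(W)\cap Z_0$ and $R=N(W^c)\cap Z_0$. By (i) it suffices to show that $Q=0$ or $R=0$. Suppose that both are nonzero. Lemma \ref{cut}(a), applied to the set of all crossings, gives
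\begin{equation}\label{big}
\dim Q+\dim R\geq\dim Z-w-2\kappa=\dim Z_0-w-\kappa\geq m+j+1.
\end{equation}
Exchanging $W$ and $W^c$ if necessary, assume $\dim R\geq\dim Q$. As $m\geq3j$, it follows that $\dim R>2j$.

The diagram is connected, so $\partial W$ is not empty. Every element of the direct sum $Q\oplus R$ vanishes on $\partial W$. So this sum contains no nonzero constant colouring, and by (ii) we may regard it as a subspace of $P\oplus P\subset\F(X)^2$.

Take a nonzero $u\in Q$. For $v\in R$ each matrix $\rho_{u,v}(\gamma_l)$ has the form $h(0,0,z)$, and by Lemma \ref{cut}(b) its coordinate $z$ is linear in $v$. So the $v$ for which $\rho_{u,v}$ kills all the $\gamma_l$ form a subspace $R_u\subset R$ of codimension at most $j$. By (iii), $R_u$ lies in the $\F(X)$-line spanned by $u$.

If $u'$ is another nonzero element of $Q$, then $R_u\cap R_{u'}\neq0$ because $\dim R>2j$. So $u$ and $u'$ span the same line, and all of $Q\oplus R_u$ lies in this line. One of the two coordinate projections is injective on the line, and it maps $Q\oplus R_u$ into $P$. Hence $\dim Q+\dim R-j\leq m$, which contradicts (\ref{big}).

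{\em Step 2. Every proper set $W$ of the carving has $\dim N(W)\leq j$.}

If $\dim N(W)>j$, then Step 1 and Lemma \ref{cut}(a) give
$$\dim N(W)\geq\dim Z-w-j\geq2m+1-2j-w>m.$$
So it is enough to show that $\dim N(W)\leq m$. We use induction on $|W|$. If $W$ is a single crossing, then at most two edges have both ends in $W$, and $\dim N(W)\leq2$. Otherwise the carving splits $W$ into $W_1$ and $W_2$. By the induction hypothesis and Lemma \ref{cut}(a),
$$\dim N(W)\leq2j+w\leq m.$$
This completes Step 2.

The last estimate applies also to the set of all crossings, and gives $\dim Z\leq m$. This contradicts (i), so $w+3j>m$. The statement about girth follows from $w(D)\leq\max(g(D),4)$.
\end{proof}

\section{Historical background (Freedman's conjecture).}

Congruence of knots was introduced by Fox \cite{Fo} in 1958. Przytycki \cite{P} showed that the Jones-Conway and Kauffman polynomials, at suitable roots of unity, change under two-strand twists only by a known factor. He also showed which homology groups of cyclic branched covers, and which dihedral representations, survive twisting. Lackenby \cite{La} related congruence with any number of strands to the quantum $SU(2)$ invariants. D{\c a}bkowski and Przytycki \cite{D-P} introduced Burnside groups as invariants of such moves. Theorem \ref{inv} is an instance of their principle, and we claim no novelty for it. Its count of the exceptional moves follows the inequalities of Wendt \cite{We} and Kinoshita \cite{Ki}, as presented in \cite{P}.

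Freedman \cite{Fr} connected these invariants with girth. The Jones polynomial at $e^{2\pi i/r}$ is $\#{\rm P}$-hard to compute for $r\geq5$, $r\neq6$. It is easy to compute from a diagram of logarithmic girth, and a short sequence of moves leading to such a diagram would serve as a certificate for its value. In this way he deduced from ${\rm P}^{\#{\rm P}}\neq{\rm NP}$ the conclusion of Conjecture \ref{conj} for those $D'$ which lie within polynomial distance of $D$. He conjectured that the restriction on the distance can be removed. Cui, Freedman and Wang \cite{C-F-W} obtained a sharper conditional result from a hypothesis on quantum complexity classes, again for sequences of polynomial length.

Without twisting, lower bounds for the width of all diagrams of a knot are known. They were obtained from surfaces in the knot complement by de Mesmay, Purcell, Schleimer and Sedgwick \cite{M-P-S-S}, and from representativity by Lunel and de Mesmay \cite{L-M}. These bounds give no control over the other members of a congruence class.

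Three further ingredients of Part 1 come from elsewhere. The obstruction to lifting a pair of colourings is a twisted cup product, and cup products were used as invariants of surgery equivalence by Cochran, Gerges and Orr \cite{C-G-O}. The rerouting in Construction \ref{constr} is a version of the doubled-delta move of Naik and Stanford \cite{N-S}. Choosing a small side of every small cut is the method of tangles of Robertson and Seymour \cite{R-S}.

Conjecture \ref{conj} allows links with any number of components. In that generality linking numbers are enough. The argument is so short that it may well have been noticed before.

\begin{theorem}\label{links}
Let $m,n\geq2$. Let $D$ be the usual diagram of the $(m,m)$ torus link as the closure of a full twist, so that $g(D)=2m$ and $c(D)=m^2+m$. Every diagram $D'$ of a link congruent to it modulo $n$ satisfies
$$g(D')\geq2m\geq\sqrt{c(D)}.$$
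\end{theorem}

\begin{proof}
A $t_{2n,q}^{\pm1}$ move along $U$ changes the linking number of two components $L_i$, $L_k$ by $\pm n\,lk(U,L_i)\,lk(U,L_k)$. So any two components of $D'$ have linking number $1$ modulo $n$. In particular they cannot be separated by a horizontal line.

Associate with each component the open interval between its lowest and highest levels. Any two of these $m$ intervals meet, so all of them have a common subinterval. A generic horizontal line at a level in this subinterval meets each component at least twice.
\end{proof}

\section{Consequences and speculations}

\begin{corollary}\label{knots}
If $r$ is not a power of $2$, then Conjecture \ref{conj} holds for knots. More precisely, there is an absolute constant $\eta>0$ such that, for each such $r$, there are knot diagrams $D$ of arbitrarily large complexity with
$$g(D')\geq\eta\sqrt{c(D)}\quad\hbox{and}\quad w(D')\geq\eta\sqrt{c(D)}$$
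for every diagram $D'$ of every knot congruent to $D$ modulo $4r$.
\end{corollary}

\begin{proof}
Let $p$ be an odd prime dividing $r$, and take $m\geq\max(p,4)$. The diagram of Construction \ref{constr} has complexity at most $2Cm^2$. Apply Theorem \ref{main} with $n=4r$ and $j=0$. The complexity tends to infinity with $m$ because the girth does.
\end{proof}

The standard fast algorithms for the Jones polynomial need only small tree-width, which is a weaker requirement than small girth. Twisting cannot achieve this either.

\begin{corollary}
Let $n$ be a multiple of $4p$. Every diagram of every knot congruent to $K_m$ modulo $n$ has tree-width greater than $m/4-1$.
\end{corollary}

\begin{proof}
A graph of maximal degree $4$ and tree-width $s$ has carving width at most $4(s+1)$ \cite{Bi}. Now use Theorem \ref{main}.
\end{proof}

By the planar separator theorem \cite{L-T}, every diagram with $c$ crossings has tree-width and carving width $O(\sqrt c)$. So for these two widths our bounds are best possible up to a constant factor. For $m\geq p$, no sequence of twists improves on the diagram of Construction \ref{constr} by more than such a factor.

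\begin{example}
Omit the reroutings in Construction \ref{constr}. The result is a connected sum of twist knots, which has a diagram of girth $6$. It has the same Seifert matrix as $K_m$. So the two knots have the same Alexander module, the same signatures and the same homology of cyclic branched covers. None of these invariants can therefore prove Theorem \ref{main}, and some nonabelian information is needed.
\end{example}

We have not settled the case of knots when $r$ is a power of $2$, although Theorem \ref{links} covers links for these $r$. Finite groups of exponent dividing $4r$ cannot help there. Such a group is nilpotent, and a nilpotent quotient of a knot group is cyclic. Infinite Burnside groups may be able to take their place.

\begin{conjecture}
The conclusion of Corollary \ref{knots} holds also when $r$ is a sufficiently large power of $2$.
\end{conjecture}

\end{document}
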